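\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lies}{\mathfrak{s}}
\newcommand{\liet}{\mathfrak{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On the cohomology of the exotic components of spaces of commuting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational cohomology of the space of commuting $n$-tuples in a compact Lie group $G$ was computed in \cite{Baird} for the component of the trivial tuple. We treat all other components, for every $G$ and every $n$. We show that each of them is formal and determine its real cohomology ring and its Poincar\'e polynomial. For connected $G$, torsion can occur only at primes dividing the order of the Weyl group.
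\end{abstract}
\maketitle

\section{Introduction}

The commuting $n$-tuples in a compact Lie group $G$ form a real algebraic variety $\Hom(\ZZ^n,G)$, the space of based flat $G$-bundles over the $n$-torus. It is usually singular, and it can be disconnected even when $G$ is simply connected. The components which do not contain the trivial tuple are called \emph{exotic}. They came to attention through Witten's count of the vacua of supersymmetric Yang--Mills theory, and were analyzed by Kac and Smilga \cite{KS} and by Borel, Friedman and Morgan \cite{BFM}. The problem of computing the cohomology of $\Hom(\ZZ^n,G)$ goes back to Adem and Cohen \cite{AC}.

For the component $\Hom(\ZZ^n,G)_1$ of the trivial tuple, Baird \cite{Baird} solved this problem over every field whose characteristic does not divide the order of the Weyl group. Ramras and Stafa deduced a closed formula for the Poincar\'e polynomial and proved homological stability \cite{RS,RS2}. Later work on generators, homotopy groups and torsion \cite{KT,AGG,GH} concerns the same component. For exotic components we know of computations only for special groups, such as $\mathrm{SO}(3)$ \cite{TS}, central products of special unitary groups \cite{ACG}, and the groups arising from almost commuting unitary matrices \cite{ACh}. Our aim is to extend the results of Baird and of \cite{RS} to the whole space.

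Let $G$ be any compact Lie group, with identity component $G_0$ and maximal torus $T$. Let $n\geq1$ and let $C$ be a component of $\Hom(\ZZ^n,G)$. Choose $x\in C$ and a maximal torus $S$ of the centralizer of $x$, and put $r=\dim S$. The nonzero weights of $S$ on $\lieg_\CC$ turn out to form a root system $\Phi$, possibly non-reduced. Let $W_\Phi$ be its Weyl group, acting on $\lies$, and let $d_1,\dots,d_r$ be the degrees of its basic invariants. We put
\[
R_\Phi(t)=\frac{\prod_{i}(1-t^{2d_i})}{|W_\Phi|}\sum_{w\in W_\Phi}\frac{\det(1+tw)^n}{\det(1-t^2w)} .
\]
Each irreducible component of $\Phi$ comes from one orbit of $x$ on the simple ideals of $\lieg$. It therefore determines a pair, consisting of the type of these ideals and its own type. Let $e_1,\dots,e_r$ be obtained from $d_1,\dots,d_r$ by making the following replacement once for every component whose pair is listed.
\begin{equation}\label{table}
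\begin{array}{l|c|c|c|c|c}
\text{pair}&(E_6,A_2)&(E_j,BC_2),\ j=6,7,8&(E_7,C_3)&(E_8,G_2)&(E_8,F_4)\\\hline
\text{degree}&3\mapsto6&4\mapsto8&4\mapsto8&6\mapsto12&6\mapsto18
\end{array}
\end{equation}

\begin{theorem}\label{main}
The degrees of the basic invariants of $G_0$ can be listed as $e_1,\dots,e_r,f_1,\dots,f_c$, where $c=\rank G-r$. Their restrictions to $\lies$ generate an ideal $I\subseteq\RR[\lies]$ which is a complete intersection of degrees $e_1,\dots,e_r$. Moreover, the following hold.
\begin{enumerate}
\item $C$ is formal in the sense of rational homotopy theory, and as graded algebras
\[
H^*(C;\RR)\cong\Bigl(\RR[\lies]/I\otimes\Lambda(\lies^*)^{\otimes n}\Bigr)^{W_\Phi}\otimes\Lambda(z_1,\dots,z_c).
\]
Here $\lies^*$ has degree $2$ in $\RR[\lies]$ and degree $1$ in $\Lambda(\lies^*)$, and $\deg z_j=2f_j-1$.
\item The Poincar\'e polynomial of $C$ is
\[
P(C)=R_\Phi(t)\cdot\prod_{i=1}^r\frac{1-t^{2e_i}}{1-t^{2d_i}}\cdot\prod_{j=1}^c(1+t^{2f_j-1}).
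\]
\item $H^*(C;\ZZ)$ has no $p$-torsion unless $p$ divides $|N_G(T)/T|$.
\end{enumerate}
\end{theorem}

Suppose that no pair from \eqref{table} occurs, as is the case whenever $\lieg$ has no ideal of type $E$. Then $C$ has the real cohomology ring of a product of odd spheres with $\Hom(\ZZ^n,U)_1$, where $U$ is a compact connected group of rank $r$ with Weyl group $W_\Phi$. Four of the pairs in \eqref{table} occur already for commuting triples in simply connected groups. By the retraction theorem of Pettet and Souto \cite{PS}, the theorem also covers real and complex reductive algebraic groups. We say nothing about torsion at the primes excluded in (3).

We now describe the proof. Its starting point is an idea from Hagh Shenas Noshari's work on $\ZZ_2\times\ZZ_k$-symmetric spaces \cite{HSN}. There the question at hand depends only on a maximal torus $S$ of the common fixed group of two commuting automorphisms. One may therefore alter the automorphisms as long as $S$ is kept, reduce to simple groups, and recover $S$ from the roots which vanish on it together with a diagram automorphism. In our situation, the tuples obtained by altering the entries of $x$ by elements of $S$ make up all of $C$, up to conjugation. So although the centralizer varies along $C$, its maximal torus does not.

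In Section~\ref{sec-reduction} we run Baird's argument with $S$ in place of $T$, and show that the finite group which enters acts on cohomology through $W_\Phi$. It then remains to find $H^*(G_0/S)$ as a representation of $W_\Phi$, and for this it suffices to determine $I$ for simple groups, both in characteristic $0$ and modulo $p$. We put $S$ into a normal form in Section~\ref{sec-normal} and compute $I$ in Sections~\ref{sec-classical} and~\ref{sec-exceptional}. The entries of \eqref{table} arise because not every $W_\Phi$-invariant polynomial on $\lies$ extends to an invariant on $\lieg$. In characteristic $0$ this failure was studied by Helgason \cite{Helgason} for symmetric spaces and by Douglass and R\"ohrle \cite{DR} for centers of Levi subalgebras. In Section~\ref{sec-examples} we write out the Poincar\'e polynomial of the entire space for commuting triples in simply connected simple groups, and for all tuples in orthogonal groups.

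\section{Preliminaries}

Let $W$ be the Weyl group of $G_0$. Throughout, $p$ is a prime not dividing $|N_G(T)/T|=|W|\cdot|\pi_0G|$, and $k$ is $\RR$ or $\FF_p$. For a torus $S$ we write $k[\lies]=H^*(BS;k)$. This is the symmetric algebra over $k$ on the character lattice, and we refer to its elements by their polynomial degree. By Borel \cite{Borel}, $H^*(BG_0;k)=k[\liet]^W$. For a reflection group of order prime to $p$ acting on a lattice, the invariants over $k$ form a polynomial algebra whose degrees do not depend on $k$, and invariants over $\FF_p$ lift to $\ZZ_{(p)}$ by averaging.

\subsection{Components}
Let $x=(x_1,\dots,x_n)$ be a commuting tuple, $Z(x)$ its centralizer in $G_0$, and $S\subseteq Z(x)$ a maximal torus. Let $A$ be the closed Abelian subgroup generated by $S$ and the $x_i$. Maximality of $S$ means that
\[
\lieg^A=\lies .
\]
In particular $S$ is the identity component of $A$. We put $Y=x_1S\times\dots\times x_nS\subseteq\Hom(\ZZ^n,G)$. The following description of the components is essentially contained in \cite{BFM,KS}.

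\begin{proposition}\label{components}
The torus $S$ is maximal in $Z(y)$ for every $y\in Y$, and the component of $x$ is the set $G_0\cdot Y$ of conjugates of points of $Y$.
\end{proposition}
\begin{proof}
The first statement holds because $y$ and $S$ again generate $A$. Since the maximal tori of $Z(y)$ are conjugate, it follows that the compact connected sets $G_0\cdot Y$ partition $\Hom(\ZZ^n,G)$. There are only countably many of them, because $G$ has countably many conjugacy classes of closed subgroups \cite{Palais} and $Y$ is a product of components of $A$. By Sierpi\'nski's theorem \cite[6.1.27]{Engelking}, a compact connected Hausdorff space has no nontrivial countable partition into closed sets.
\end{proof}

\subsection{Quotients by tori}
For a torus $S\subseteq G_0$ of dimension $r$, let $I_k\subseteq k[\lies]$ be the ideal generated by the image of $H^{>0}(BG_0;k)$. It has finite codimension, as $k[\liet]$ is finite over $k[\liet]^W$. The group $N_{G_0}(S)$ acts on $G_0/S$ by right translations. We need the following form of Cartan's theorem, cf.\ \cite[Chapters X, XI]{GHV}.

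\begin{proposition}\label{cartan}
Suppose that $I_\RR$ is generated by $r$ elements, of degrees $e_1,\dots,e_r$.
\begin{enumerate}
\item The degrees of $G_0$ can be listed as $e_1,\dots,e_r,f_1,\dots,f_c$. The de Rham algebra $\Omega(G_0/S)$ is connected by $N_{G_0}(S)$-equivariant quasi-isomorphisms to $\RR[\lies]/I_\RR\otimes\Lambda(z_1,\dots,z_c)$ with zero differential, where $z_j$ is invariant of degree $2f_j-1$.
\item If $I_{\FF_p}$ is also generated by $r$ elements of these degrees, then $H^*(G_0/S;\ZZ)$ has no $p$-torsion.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $u_1,\dots,u_{r+c}$ be basic invariants of $G_0$. The Cartan complex $(\RR[\lieg]\otimes\Omega(G_0))^{G_0}$ of the action by right translations has the cohomology of a point, so $u_i=d\gamma_i$ for some $\gamma_i$. The forms $\gamma_i(0)$ represent free generators of $H^*(G_0;\RR)$. Restricting the $\gamma_i$ to $\lies$, we obtain equivariant quasi-isomorphisms
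\[
\RR[\lies]\otimes\Lambda(\xi_1,\dots,\xi_{r+c})\longrightarrow(\RR[\lies]\otimes\Omega(G_0))^S\longleftarrow\Omega(G_0/S),
\]
where $\xi_i$ is invariant and $d\xi_i=u_i|_\lies$. Some subset of the $u_i|_\lies$ generates $I_\RR$ minimally. We may assume that it consists of the first $r$ of them, and then these form a regular sequence of degrees $e_1,\dots,e_r$. Write $u_{r+j}|_\lies=\sum_{i\leq r}a_{ji}u_i|_\lies$, where by averaging we can take the $a_{ji}$ invariant, and put $z_j=\xi_{r+j}-\sum_ia_{ji}\xi_i$. Dividing by $\xi_1,\dots,\xi_r$ and $I_\RR$ is an equivariant quasi-isomorphism, which proves (1).

In (2), the algebra $\operatorname{Tor}_{H^*(BG_0;\FF_p)}(\FF_p,\FF_p[\lies])$ has dimension $2^ce_1\cdots e_r$ by the same change of variables. By the Eilenberg--Moore spectral sequence, this is an upper bound for $\dim H^*(G_0/S;\FF_p)$. By (1) it equals $\dim H^*(G_0/S;\RR)$.
\end{proof}

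\section{From components to tori in simple Lie groups}\label{sec-reduction}

We keep $x$, $S$, $A$ and $Y$ as above, write $C=G_0\cdot Y$, and let $N\subseteq G_0$ be the stabilizer of $Y$ under conjugation. It normalizes $S$. That $\Phi$ is a root system is known in the language of gradings, see \cite{Elduque}. What matters for us is that all of its reflections preserve $Y$.

\begin{proposition}\label{weyl}
\hfill
\begin{enumerate}
\item $\Phi$ is a root system in its span. For $\alpha\in\Phi$, the reflection $s_\alpha$ of $\lies$ is induced by an element of $N$.
\item The image of $N$ in $\mathrm{GL}(\lies)$ is $W_\Phi$.
\item $N/S$ is a finite group of order prime to $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Fix a $G$-invariant inner product on $\lieg$. The weight space of $\alpha$ contains an eigenvector $E$ of $A$, with character $\chi$, say. Then $[E,\overline E]$ is fixed by $A$ and so lies in $\lies_\CC$. By invariance of the inner product it is a nonzero multiple of the vector dual to $\alpha$. Thus $E$ and $\overline E$ define a homomorphism $\mathrm{SU}(2)\to G_0$, and the image $h$ of a Weyl element of $\mathrm{SU}(2)$ normalizes $S$ and induces $s_\alpha$. Hence $s_\alpha\Phi=\Phi$. The Cartan numbers are weights of $\mathrm{SU}(2)$ and therefore integers.

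Given $a\in A$, choose $s\in S$ with $\chi(s)=\chi(a)$. Then $as^{-1}$ fixes $E$ and $\overline E$, so it commutes with $h$, and $hah^{-1}=as^{-1}\cdot hsh^{-1}\in aS$. Therefore $h\in N$.

(2) Let $g\in N$. By (1) we may assume that $g$ preserves a chamber of $\Phi$. As $g$ has finite order on $\lies$, it fixes a vector $X$ in the open chamber. The centralizer of $X$ in $G_0$ is connected and its Lie algebra centralizes $\lies$. So $g$ acts trivially on $\lies$.

(3) We first show that the finite group $Z_G(A)/S$ has order prime to $p$. Since $S$ is divisible and central in $Z_G(A)$, it suffices to prove that every $z\in Z_G(A)$ with $z^p=1$ lies in $S$. Such a $z$ lies in $G_0$, so we may assume $z\in T$. Let $W'$ be the stabilizer of $z$ in $N_G(T)/T$, and let $T'$ be the image of the map $T\to T$, $t\mapsto\prod_{w\in W'}w(t)$. This is a torus fixed by $W'$, and it contains $z$ because $p\nmid|W'|$. The group $W'$ contains the Weyl group of $Z_G(z)_0$, and every component of $Z_G(z)$ meets $N_G(T)$. Hence $T'$ is central in $Z_G(z)$. In particular it commutes with $A$, so $z\in T'\subseteq S$.

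It follows that $|A/S|$ is prime to $p$ as well. If $g\in N$ acts trivially on $\lies$, then $a\mapsto gag^{-1}a^{-1}$ is an element of $\Hom(A/S,S)$. This defines a homomorphism from the kernel of $N\to W_\Phi$ to a finite group of order prime to $p$, and its kernel is $Z_{G_0}(A)$. Finally, $W_\Phi$ is a subquotient of $W$, by conjugacy of the maximal tori of $Z_{G_0}(S)$.
\end{proof}

The next proof is that of \cite[Section 3]{Baird}, where $S=T$.

\begin{proposition}\label{resolution}
Let $M=G_0\times_NY$. The conjugation map $M\to C$ induces an isomorphism on cohomology with coefficients in $k$.
\end{proposition}
\begin{proof}
The map is a surjection of compact triangulable spaces. By the Vietoris--Begle theorem and equivariance, it suffices to show that the fiber over $y\in Y$ is $k$-acyclic. Put $K=Z(y)_0$, and suppose that $gy'g^{-1}=y$ with $y'\in Y$. By Proposition~\ref{components}, both $S$ and $gSg^{-1}$ are maximal tori of $K$. Hence $g\in Kh$ for some $h$ normalizing $S$. Since $h$ takes $y'$ to $y$, it lies in $N$. The fiber is thus $K/(K\cap N)=K/N_K(S)$. This space is $k$-acyclic, because the Weyl group of $K$ is a subgroup of $W_\Phi$ and so has order prime to $p$.
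\end{proof}

The main theorem is now a consequence of the following algebraic statement.

\begin{theorem}\label{ideal}
For $k=\RR$ and $k=\FF_p$, the ideal $I_k$ is generated by $r$ elements of degrees $e_1,\dots,e_r$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The finite group $N/S$ acts freely on $G_0/S\times Y$ with quotient $M$. It acts on $Y$ by affine maps, so it preserves the algebra $\Lambda(\lies^*)^{\otimes n}$ of translation invariant forms, on which it acts through $W_\Phi$. Tensor the quasi-isomorphisms of Proposition~\ref{cartan} with this algebra and take invariants. This connects $\Omega(M)$ to the algebra in (1) with zero differential. So $M$ is formal over $\RR$, and hence over $\mathbb Q$ \cite{HS}. Now (1) follows from Proposition~\ref{resolution}.

As $I_\RR$ is generated by a regular sequence of invariants, the graded trace of $w\in W_\Phi$ on $\RR[\lies]/I_\RR$ is $\prod_i(1-t^{2e_i})/\det(1-t^2w)$. Averaging over $W_\Phi$ gives (2).

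By Propositions~\ref{cartan}(2) and~\ref{weyl}(3), $H^*(M;\ZZ_{(p)})$ is a direct summand of the free module $H^*(G_0/S\times Y;\ZZ_{(p)})$. Hence $M$ has the same Betti numbers over $\FF_p$ and $\RR$. So does $C$, which is (3).
\end{proof}

It suffices to prove Theorem~\ref{ideal} for simple groups, by an argument modeled on \cite[Section 3]{HSN}. The action of $A$ lifts to the cover $Z\times\prod_jG_j$ of $G_0$, where $Z$ is the connected center and the $G_j$ are simple and simply connected. The degree of this cover is prime to $p$, so passing to it changes neither $k[\lies]$ nor $I_k$. Then $S$ is the product of a subtorus of $Z$ and of one torus for each orbit of $A$ on the $G_j$. The subtorus of $Z$ contributes generators of degree $1$, both to $I_k$ and to the invariants of $W_\Phi$. The torus belonging to the orbit of $G_j$ projects isomorphically onto $(G_j^{A_j})_0$, where $A_j$ is the stabilizer of $G_j$. As $A$ fixes $S$, the invariants of all factors in this orbit have the same image in $k[\lies]$.

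From now on, therefore, $G$ is simple and simply connected and $p\nmid|W|$. The group $A$ is an Abelian group of automorphisms of $G$ such that $S=(G^A)_0$ is a torus, and $A$ contains the conjugations by elements of $S$.

\section{Normal forms}\label{sec-normal}

Choose $X\in\lies$ on which no element of $\Phi$ vanishes, a maximal torus $T\supseteq S$, and a set $\Pi$ of simple roots for which $X$ is dominant. Let $J\subseteq\Pi$ be the set of simple roots vanishing on $\lies$. We call the nodes in $J$ \emph{black} and the others \emph{white}. Let $D$ be the image of $A$ in $\operatorname{Out}(G)$, regarded as a group of diagram automorphisms. Being Abelian, it has order at most $3$. Condition $(\ast)$ below is familiar from Tits' classification of indices \cite{Tits}.

\begin{proposition}\label{normal}
The group $D$ preserves $J$, and $\lies=\{H\in\liet^D\mid\alpha(H)=0\text{ for all }\alpha\in J\}$. The white $D$-orbits restrict to a base of $\Phi$. If $r>0$, then $\Phi$ is irreducible and its highest root is the restriction of that of $G$. Moreover:
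\begin{itemize}
\item[$(\ast)$] for every white orbit $O$, the opposition involution of the diagram $J\cup O$ preserves $J$.
\end{itemize}
\end{proposition}
\begin{proof}
The connected group $L=Z_G(S)$ has simple roots $J$, and the center of its Lie algebra is $\mathfrak c=\bigcap_{\alpha\in J}\ker\alpha$. Any $a\in A$ preserves $L$, so after composing it with conjugation by an element of $L$ it preserves $T$ and $J$. The composite fixes $X$ and hence preserves $\Pi$. Thus $a$ acts on $\mathfrak c$ through its image in $D$. As $\lies\subseteq\mathfrak c$ and $\lieg^A=\lies$, we get $\lies=\mathfrak c^D$. The statement on the base follows. The highest root of $G$ restricts to a root which dominates all others and involves every element of the base, so $\Phi$ is irreducible.

Let $\alpha$ be the restriction of $O$. The element inducing $s_\alpha$ in Proposition~\ref{weyl} lies in the centralizer of $\ker\alpha\subseteq\lies$, a connected group with simple roots $J\cup O$. After multiplying it by an element of $L$, we obtain an element $w$ of the Weyl group of $J\cup O$ with $w|_\lies=s_\alpha$ and $w(J)=-J$. The positive roots of $J\cup O$ outside the span of $J$ restrict to positive multiples of $\alpha$, so $w$ makes them negative too. Hence $w$ is the longest element, which proves $(\ast)$.
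\end{proof}

Let $q$ be the primitive integral $W$-invariant quadratic form on the coroot lattice. Its discriminant involves only primes dividing $|W|$.

\begin{corollary}\label{quadratic}
If $r>0$, then $q$ is nonzero in $k[\lies]$. Theorem~\ref{ideal} holds if $r\leq1$ or $S=T$.
\end{corollary}
\begin{proof}
The space $\lies$ is the fixed space of the group generated by $D$ and the reflections in $J$. This group preserves $q$ and has order prime to $p$. So over $\ZZ_{(p)}$ the lattice of $S$ is an orthogonal summand of that of $T$, and $q$ is nondegenerate on it. For $r=1$ this gives $I_k=(q)$. The cases $r=0$ and $S=T$ are clear.
\end{proof}

We henceforth assume $2\leq r<\rank G$. Nodes are numbered as in Bourbaki, so that the diagram $E_l$ consists of the chain $1,3,4,\dots,l$ and the node $2$ attached to $4$.

\begin{proposition}\label{list}
If $G$ is exceptional or $|D|=3$, then $(G,D,J)$ appears in the following table. The last column gives the dimensions of the weight spaces, from the shortest roots to the longest.
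\[
\begin{array}{c|c|l|c|l}
G&|D|&J&\Phi&\text{multiplicities}\\\hline
D_4&3&\emptyset&G_2&3,1\\
E_6&1,2&\{1,3,5,6\}&G_2&9,1\\
E_7&1&\{2,4,5,6,7\}&G_2&15,1\\
E_8&1&\{1,\dots,6\}&G_2&27,1\\
E_6&1&\{2,3,4,5\}&A_2&8\\
E_6&2&\{3,4,5\}&BC_2&8,6,1\\
E_7&1&\{2,3,4,5,7\}&BC_2&16,8,1\\
E_8&1&\{2,\dots,7\}&BC_2&32,12,1\\
E_7&1&\{2,3,4,5\}&C_3&8,1\\
E_6&2&\emptyset&F_4&2,1\\
E_7&1&\{2,5,7\}&F_4&4,1\\
E_8&1&\{2,3,4,5\}&F_4&8,1
\end{array}
\]
\end{proposition}
\begin{proof}
Type $G_2$ is excluded by the assumption on $r$. In type $F_4$ we can regard $A$ as a subgroup of $L=S\cdot[L,L]$. Here $|J|\in\{1,2\}$, so $[L,L]$ is $\mathrm{SU}(2)$, $\mathrm{SU}(2)^2$, $\mathrm{SU}(3)$ or $\mathrm{Sp}(2)$. Abelian subgroups of these groups lie in maximal tori, which contradicts $\lieg^A=\lies$. If $|D|=3$, there are only two orbits, and both are white.

For $E_6$ with $|D|=2$ the orbits form a chain $\{2\},\{4\},\{3,5\},\{1,6\}$. If $J$ is a single orbit or a union of two non-adjacent ones, some $J\cup O$ has a component $A_2$ with one node of each color, violating $(\ast)$. So $J$ is $\emptyset$, $\{2,4\}$, $\{3,4,5\}$ or $\{1,3,5,6\}$.

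Now let $G$ be of type $E_l$ with $D$ trivial. There are at least two white nodes. For a white node $a$, let $\Delta_a$ be its component in $J\cup\{a\}$. Condition $(\ast)$ says that $a$ is the midpoint of $\Delta_a$ if this has type $A$, that $a$ is not an end of the fork if it has type $D_{2j+1}$, and that $a\in\{2,4\}$ if it has type $E_6$.

\emph{Node $4$ is white.} In each of the three arms, the white nodes separate black strings of one common length. Along the arms starting at $2$, $3$, $5$, these lengths satisfy $b_1\in\{0,1\}$, $b_2\in\{0,2\}$ and $(b_3+1)\mid(l-3)$. By $(\ast)$ at $4$, if one of them is zero, the other two agree. Apart from $J=\emptyset$, this leaves $\{1,3,5,6\}$ in $E_6$, and $\{2,5,7\}$ and $\{1,2,3,5,7\}$ in $E_7$.

\emph{Node $4$ is black and $2$ is white.} By $(\ast)$ at $2$, the nodes $3$ and $5$ are black. A white node of the chain adjacent to this black string would need at least three nodes beyond it, which is impossible.

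\emph{Nodes $2,4$ are black and $3$ is white.} By $(\ast)$ at $3$, the node $5$ is black, and as before so are $6,\dots,l$. Thus $1$ is white and $\Delta_3$ has type $D_{l-1}$, which forces $l=7$.

\emph{Nodes $2,3,4$ are black and $5$ is white.} Condition $(\ast)$ forces first $1$, and then $6$ and $7$, to be black. It then fails at the second white node, which must be $8$.

\emph{Nodes $2,3,4,5$ are black.} If exactly one of $1,6$ is black, then $7$ must be present and black. If $l=8$ and $6$ is white, then $7$ and $8$ have the same color. So the set of white nodes is $\{1,6,\dots,l\}$ or $\{1,6\}$, or else $l=8$ and it is $\{1,8\}$ or $\{7,8\}$.

Three of the sets found are not in the table: $\{2,4\}$ in $E_6$, $\{1,2,3,5,7\}$ in $E_7$, and $\{2,3,4,5,7,8\}$ in $E_8$. For each of them the highest root restricts to a root with coefficients $4$ and $2$, which no root system of rank $2$ possesses. In the other cases, $\Phi$ and the multiplicities are found by sorting the roots of $G$ by their coefficients at the white orbits.
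\end{proof}

\section{The case that $G$ is classical}\label{sec-classical}

Let $\lieg$ be $\mathfrak{su}(m)$, $\mathfrak{sp}(m)$ or $\mathfrak{so}(m)$, with $|D|\leq2$. For $\mathfrak{so}(8)$ we take as defining representation one that is fixed by $D$. The algebra $H^*(BG;k)$ is generated by the Chern classes of the defining representation $V$, together with the Pfaffian in the case of $\mathfrak{so}(2l)$. By Proposition~\ref{normal}, one of the following holds.
\begin{enumerate}
\item $\lieg=\mathfrak{su}(m)$ and $D$ is trivial. The distinct weights of $S$ on $V$ are $y_0,\dots,y_r$, subject only to the vanishing of the trace.
\item The distinct nonzero weights of $S$ on $V$ are $\pm y_1,\dots,\pm y_r$, where the $y_i$ form a basis.
\end{enumerate}
In both cases $y_i-y_j\in\Phi$ for $i\neq j$. The corresponding reflection permutes the weights and preserves their multiplicities. On its mirror, no third weight agrees with $y_i$ and $y_j$, so it interchanges these two. Hence all $y_i$ have the same multiplicity $\mu$. It divides $|W|$, because $\mu\leq\rank G$.

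The total Chern class of $V$ restricts to $\prod_i(1+y_i)^\mu$ in case (1) and to $\prod_i(1-y_i^2)^\mu$ in case (2). As $\mu$ is invertible in $k$, induction on the degree shows that the components of positive degree generate the same ideal as they do for $\mu=1$. The Pfaffian restricts to zero unless $V$ has no zero weight. In that event $\mu\geq2$, because $S\neq T$, and the restriction $\pm(y_1\cdots y_r)^\mu$ already lies in this ideal. So $I_k$ has generators of degrees $2,3,\dots,r+1$ in case (1) and $2,4,\dots,2r$ in case (2).

These are the degrees of $W_\Phi$. Indeed, in case (1) it is the symmetric group on the $y_i$. In case (2), $y_i$ or $2y_i$ is a root, again because $S\neq T$, so $W_\Phi$ is the full group of signed permutations. This proves Theorem~\ref{ideal} for these groups.

\section{The case that $G$ is exceptional or $D$ is of order three}\label{sec-exceptional}

We go through the table in Proposition~\ref{list}. We have $p\geq5$ for $D_4$, $p\geq7$ for $E_6$, and $p\geq11$ for $E_7$ and $E_8$. The degrees of the last three groups are
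\[
2,5,6,8,9,12;\qquad 2,6,8,10,12,14,18;\qquad 2,8,12,14,18,20,24,30.
\]
By Corollary~\ref{quadratic}, $q$ is a basic invariant of $W_\Phi$. So $B=k[\lies]^{W_\Phi}/(q)$ is a polynomial algebra on the remaining ones, and it suffices to find the ideal $\bar I\subseteq B$ generated by the invariants of $G$ of positive degree.

We mostly use the invariants $\psi_j=\sum_\alpha\alpha^j$, summed over all roots of $G$. To see that an invariant is nonzero in $B$, we evaluate it at a point of $\lies_\CC$ where $q$ vanishes and where all roots take values in $\ZZ[\frac12,i]$ or $\ZZ[\frac12,\omega]$, with $\omega=e^{2\pi i/3}$. The roots generate the character lattice over $\ZZ_{(p)}$, so it is enough that the value be a unit of $\ZZ_{(p)}$.

\subsection*{Root systems of rank two}
Here $B=k[u]$, where $u$ has degree $3$, $4$ or $6$ for $\Phi$ of type $A_2$, $BC_2$ or $G_2$. Identify the plane of $\Phi$ with $\CC$ so that a shortest root becomes $1$. This is evaluation at a point as above.

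For $G_2$ with short multiplicity $\mu$ we get $\psi_6=6(\mu-27)$. For $\mu=3,9,15$ this is $-144$, $-108$, $-72$, so $\bar I=(u)$. For $E_8$ every invariant of degree $6$ is a multiple of $q^3$, while $\psi_{12}=6(27+729)=2^3\cdot3^4\cdot7$. So $\bar I=(u^2)$.

For $A_2$ we get $\psi_6=48$. For $BC_2$ the multiplicities are $4m,m+4,1$ with $m=2,4,8$, and $\psi_8=80(m+16)$, which is $1440$, $1600$ or $1920$. Groups of type $E$ have no basic invariant of degree $3$ or $4$, so $\bar I=(u^2)$ in all these cases.

\subsection*{The root system $C_3$}
The roots are $\pm y_i\pm y_j$ with multiplicity $8$ and $\pm2y_i$ with multiplicity $1$, and $B=k[u,v]$ with generators of degrees $4$ and $6$. We find
\[
\psi_6(1,\omega,\omega^2)=-864,\qquad\psi_8(1,i,0)=1600 .
\]
As $E_7$ has no basic invariant of degree $4$, we conclude that $\bar I=(v,u^2)$.

\subsection*{The root system $F_4$}
The long roots are $\pm y_i\pm y_j$, and the short ones are $\pm y_i$ and $\frac12(\pm y_1\pm y_2\pm y_3\pm y_4)$. Let $\lambda_j$ and $\sigma_j$ be the sums of their $j$-th powers. Then $\psi_j$ restricts to $\lambda_j+m\sigma_j$, with $m=2,4,8$ for $E_6,E_7,E_8$. We have $B=k[u,v,w]$ with generators of degrees $6,8,12$, and we use the following values.
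\[
\begin{array}{ll}
P_1=(1,i,0,0):&\lambda_8=80,\quad\sigma_8=5,\quad\lambda_{12}=-240,\quad\sigma_{12}=15/4,\\
P_2=(1,\omega,\omega^2,0):&\lambda_{6j}=18+6(-27)^j,\quad\sigma_{6j}=18,\\
P_3=(1,1,1,\sqrt{-3}):&\lambda_{6j}=18\cdot64^j,\quad\sigma_{6j}=18+6(-27)^j.
\end{array}
\]
In particular we can take $u=\sigma_6$. This vanishes at $P_1$, because $P_1$ and $iP_1$ are conjugate under $W_\Phi$. So any invariant of degree $12$ whose value at $P_1$ is a unit can serve as $w$.

For $E_6$, the power sums of the weights of the $27$-dimensional representation restrict to the $\sigma_j$, so $\bar I=(u,v,w)$. The same conclusion holds for $E_7$, where $\psi_6(P_2)=-72$, $\psi_8(P_1)=100$ and $\psi_{12}(P_1)=-225$.

For $E_8$ we have $\psi_8(P_1)=120$ and $\psi_{12}(P_1)=-210$, so we can take $v=\psi_8$ and $w=\psi_{12}$. From the degrees of $E_8$ we see that $\bar I\subseteq(v,w,u^3)$. To prove equality, we need an invariant of degree $18$ which in $B$ is not a multiple of $uw$.

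We claim that there is an invariant $\varphi\in\ZZ_{(p)}[\liet]^W$ which agrees with $\psi_{18}/13$ wherever $q$ vanishes. Only $p=13$ needs an argument. Let $\delta$ be the derivation of $\FF_{13}[\liet]$ which raises linear forms to the $13$th power. Since $\psi_6$ is a multiple of $q^3$, the polynomial $6\psi_{18}=\delta\psi_6$ is divisible by $q$ modulo $13$. So $\psi_{18}\equiv qg$ modulo $13$ for some $g\in\ZZ_{(13)}[\liet]^W$, and $\varphi=(\psi_{18}-qg)/13$ is as claimed.

With $\kappa=4536=2^3\cdot3^4\cdot7$, the values of $(\sigma_6,\psi_{12},\psi_{18})$ are $(18,\kappa,-26\kappa)$ at $P_2$ and $(-144,24\kappa,832\kappa)$ at $P_3$. Thus $uw$ is a unit at both points, and $\varphi/uw$ takes the values $-1/9$ and $-1/54$. Their difference $5/54$ is a unit. Hence $\varphi$ is not a multiple of $uw$ in $B$, and $\bar I=(v,w,u^3)$.

\medskip
In every case the degrees found are those prescribed by \eqref{table}. This completes the proof of Theorem~\ref{ideal}, and with it that of Theorem~\ref{main}.

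\section{The cohomology of the entire space}\label{sec-examples}

Theorem~\ref{main} computes the cohomology of a component from any one of its points. Combined with a list of the components, it gives the cohomology of $\Hom(\ZZ^n,G)$. We abbreviate $\langle f_1,\dots,f_c\rangle=\prod_j(1+t^{2f_j-1})$ and write $R_G$ for the polynomial $R_\Phi$ of the root system of $G$.

\begin{corollary}
Let $G$ be simple and simply connected and $n=3$. Then $P(\Hom(\ZZ^3,G))-R_G$ vanishes for $\mathrm{SU}(m)$ and $\mathrm{Sp}(m)$, and is otherwise given by
\[
\begin{array}{l|l}
\mathrm{Spin}(2r+7)&R_{B_r}\langle2r+2,2r+4,2r+6\rangle\\
\mathrm{Spin}(2r+8)&R_{B_r}\langle2r+2,2r+4,2r+6,r+4\rangle\\
G_2&P(G_2)\\
F_4&R_{A_1}\langle6,8,12\rangle+2P(F_4)\\
E_6&R_{A_2}(1+t^6)\langle5,8,9,12\rangle+2P(E_6)\\
E_7&R_{C_3}(1+t^8)\langle10,12,14,18\rangle+2R_{A_1}\langle6,8,10,12,14,18\rangle+2P(E_7)\\
E_8&R_{F_4}(1+t^{12}+t^{24})\langle14,20,24,30\rangle+2R_{G_2}(1+t^{12})\langle8,14,18,20,24,30\rangle\\
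&\quad{}+2R_{A_1}\langle8,12,14,18,20,24,30\rangle+6P(E_8).
\end{array}
\]
Here $r\geq0$, $R_{B_0}=1$, and juxtaposition denotes the product.
\end{corollary}
\begin{proof}
Let $g_a$ be the coroot integers of the extended Dynkin diagram. By \cite[Section 1.5]{BFM}, the components are indexed by the pairs consisting of an integer $j\geq1$ which divides some $g_a$ and a unit modulo $j$. The corresponding space $\lies$ is the common kernel of the roots $a$ with $j\nmid g_a$. This gives $r$, and by Proposition~\ref{list} and Section~\ref{sec-classical}, $r$ determines $W_\Phi$ except in two cases. For $E_6$ and $j=2$ the roots $a$ form a system $4A_1$, which does not embed in $2A_2$, so $\Phi=A_2$. For $E_8$ and $j=3$ they form a system $3A_2$, which does not embed in $D_6$, so $\Phi=G_2$.
\end{proof}

\begin{corollary}
For all $m,n\geq1$,
\[
P(\Hom(\ZZ^n,\mathrm O(m)))=\varepsilon R_{\mathrm{SO}(m)}+\sum_{0\leq2r<m}\binom{2^n}{m-2r}\,R_{B_r}\cdot P\bigl(\mathrm{SO}(m)/\mathrm{SO}(2r+1)\bigr),
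\]
where $\varepsilon=1$ for even $m$ and $\varepsilon=0$ for odd $m$.
\end{corollary}
\begin{proof}
An orthogonal representation of $\ZZ^n$ of dimension $m$ is a sum of $r$ planes on which the group acts by rotations and of $m-2r$ distinct real characters. Then $S=\mathrm{SO}(2)^r$. By Proposition~\ref{components}, the components correspond to the possible sets of these characters, as was found in \cite{Rojo}. The empty set gives the identity component. For any other set $\Phi=B_r$, and the $f_j$ are the degrees of $\mathrm{SO}(m)$ left after removing $2,4,\dots,2r$.
\end{proof}

We finally show that formality fails if $\ZZ^n$ is replaced by a nilpotent group. Let $\Gamma=\ZZ_4\times Q_8\times Q_8$. It has irreducible complex representations of dimensions $1$, $2$ and $4$ on which $\ZZ_4$ acts faithfully. Their sum defines a point of $\Hom(\Gamma,\mathrm{SO}(14))$ whose centralizer is a torus $S$ of dimension $3$. As $\Gamma$ is finite, the component of this point is $\mathrm{SO}(14)/S$.

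Let $y_1,y_2,y_3$ be the weights of $S$ on the three summands, and put $a_i=y_i^2$ and $\pi_j=a_1^j+2a_2^j+4a_3^j$. By the linear recursion satisfied by the $\pi_j$, the Pontryagin classes generate the ideal $(\pi_1,\pi_2,a_1a_2a_3)$, which has finite codimension. If it contained the Pfaffian $y_1a_2a_3^2$, it would contain $a_2a_3^2$. Then $a_3/a_1$ would take the same value on the two distinct lines $\pi_1=\pi_2=0$, which is impossible as both lie in the plane $\pi_1=0$. So $I_\RR$ needs four generators. A quotient of a compact connected Lie group by a torus is formal only if this ideal is a complete intersection \cite[Chapter XI]{GHV}, so this component is not formal.

\end{document}
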